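\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{redthm}[equation]{Reduction Theorem}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Reduction rules for arbitrary intersection numbers}
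\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex semisimple group. A nonzero product of Schubert classes on $G/P$ cuts out a face of the Littlewood-Richardson cone of $G$. When the product is the class of a point, Roth proved that the multiplicities on this face equal multiplicities for the Levi subgroup. Chaput and Ressayre found a formula when it is twice the class of a point.

We prove a reduction rule for every nonzero product, in every type: the multiplicity for the Levi subgroup is a sum of $e$ shifted multiplicities for $G$, where $e$ divides the number of components of a general intersection. The rule comes from the freeness of one ring of tensor invariants over another.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the behaviour of tensor product multiplicities at weights where a Schubert inequality becomes an equality. We show that each such inequality, whatever the intersection number producing it, comes with a {\em reduction rule}, that is, an exact formula for these multiplicities in terms of multiplicities for a Levi subgroup.

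Let $G$ be a complex semisimple group, which we may take to be simply connected. For a tuple $\lambda=(\lambda_1,\ldots,\lambda_s)$ of dominant weights put
$$m_G(\lambda)=\dim(V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_s})^G,$$
and put $m_G(\lambda)=0$ if some $\lambda_i$ is not dominant. The tuples with $m_G(\lambda)\neq0$ generate the {\em Littlewood-Richardson cone}.

Let $I$ be a set of simple roots, $P_I$ the corresponding parabolic subgroup, and $\Gb$ its semisimple part. Choose Schubert varieties $X_{w_1},\ldots,X_{w_s}$ of $G/P_I$ whose classes have nonzero product, and let $d$ be the number of irreducible components of an intersection of general translates. If the codimensions add up to $\dim G/P_I$ then $d$ is the intersection number. The condition $\sum_i w_i^{-1}\lambda_i\in\Span_\QQ I$ defines a face $\cF$ of the cone. Write $\lb$ for the restriction of $(w_1^{-1}\lambda_1,\ldots,w_s^{-1}\lambda_s)$ to $\Gb$.

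Our main result, Theorem \ref{thm:main}, provides a divisor $e$ of $d$ and nonzero integral points $\theta_2,\ldots,\theta_e$ of $\cF$ such that
$$m_{\Gb}(\lb)=m_G(\lambda)+m_G(\lambda-\theta_2)+\cdots+m_G(\lambda-\theta_e)$$
for every dominant $\lambda$ satisfying this condition. Inverting the relation expresses $m_G(\lambda)$ as a finite alternating sum of multiplicities for $\Gb$. If even one of the $s$ weights is strictly dominant at some point of $\cF$, then $e=1$, however large $d$ may be.

For instance, if all four factors are Cartan powers of the adjoint representation, with exponents $n_1,\ldots,n_4$, then an intersection of three points on the Cayley plane gives
$$m_{\mathrm D_5}(n_1,\ldots,n_4)=\sum_{j=0}^{2}m_{\mathrm E_6}(n_1-j,\ldots,n_4-j).$$
This is worked out in \S\ref{sec:examples}, together with examples having $e=d$ for every $d$. We do not give a closed formula for the $\theta_j$ in general. They are unique and are bounded in terms of a branch divisor (\S\ref{sec:branch}), so finitely many multiplicities determine them.

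The case of intersection number one is the theorem of Roth \cite{Ro}. It was proved earlier in type $\mathrm A$ by Derksen and Weyman \cite{DW} and by King, Tollu, and Toumazet \cite{KTT}, and Ressayre \cite{Re} extended it to branching problems; see also Brion \cite{Br}. For larger intersection numbers Roth obtained the inequality $m_G(\lambda)\leq m_{\Gb}(\lb)$, and an example in \cite{Re} shows that it can be strict. The closest result to ours is that of Chaput and Ressayre \cite{CR}, who treat intersection number two, for all branching problems, using the branch divisor of a double cover. The direct image of the structure sheaf of a double cover splits into line bundles, but for covers of higher degree it need not. Indeed, the analogue of our theorem for general branching problems is false for $d=3$ (\S\ref{sec:fail}).

The proof has two parts. After shrinking $I$, we identify the invariants of $G$ on $\cF$ with the invariants of $\Gb$ fixed by a finite group $\Gamma$. This is a restriction theorem in the style of Luna and Richardson \cite{LR}, and its prototype for quivers is \cite[Theorem 3.20]{DW}. The group $\Gamma$ is generated by reflections, for the same reason as in the work of Panyushev \cite{Pa} and of Gorodski and Lytchak \cite{GL}. The rings involved may be singular, so this does not give freeness. The second part, which is the new one, uses the fact that $\Gamma$ acts on $\Gb$ by diagram automorphisms to reduce the nonabelian part of the problem to binary forms.

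\section{Preliminary material}

\subsection{Notation and conventions}\label{sec:notation}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with unipotent radical $U$ and Weyl group $W$. Nodes of Dynkin diagrams are numbered as in Bourbaki. For tuples of weights, $\lambda\leq\mu$ means that every entry of $\mu-\lambda$ is dominant. We put $V_\lambda=\bigotimes_iV_{\lambda_i}$ and fix highest weight vectors $\xi_{\lambda_i}\in V_{\lambda_i}$. Prime elements differing by a scalar are identified. A {\em homogeneous fraction} of a graded domain is a quotient of homogeneous elements.

Sending $\phi\in (V_\lambda^*)^G$ to the function $(g_i)\mapsto\phi(\bigotimes_i g_i\xi_{\lambda_i})$ gives
$$\cR(G):=\bigoplus_\lambda (V_\lambda^*)^G=\CC[G^s]^{G\times U^s},$$
where $G$ acts diagonally on the left and $U^s$ on the right. We call $\lambda$ the degree of $\phi$. The ring $\CC[G^s]$ is factorial with only constant units, and $G\times U^s$ is connected and has no nontrivial characters. Hence every factor of a nonzero element of $\cR(G)$ lies in $\cR(G)$.

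Given sets of nodes $N=(N_1,\ldots,N_s)$, let $\cR(G,N)$ be the subring in which each $\lambda_i$ is supported on $N_i$. It too contains the factors of its nonzero elements, so it is factorial. Its homogeneous fractions of degree zero are the invariant rational functions on the corresponding product of partial flag varieties.

\subsection{Schubert data and faces}\label{sec:data}
For a set $I$ of simple roots let $L\supseteq T$ be the Levi subgroup of $P_I$, with Weyl group $W_I$, derived group $\Gb$, and connected centre $T_I$. The group $\Gb$ is simply connected.

A {\em datum} $(I,w)$ consists of $I$ and elements $w_1,\ldots,w_s\in W$, each of minimal length in $w_iW_I$, such that the classes of the varieties $X_{w_i}=\overline{Bw_iP_I/P_I}$ have nonzero product in $H^*(G/P_I)$. Fix lifts $\dot w_i\in G$ and put
$$Z^\circ=\prod_iP_I\dot w_i^{-1}B\subseteq G^s.$$
By Kleiman transversality, the product is nonzero exactly when $GZ^\circ$ is dense in $G^s$.

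Let $Z$ be the closure of $Z^\circ$. The action map $Y:=G\times^{P_I}Z\to G^s$ is proper and surjective, and its fibre over $(g_i)$ is $\bigcap_i g_iX_{w_i}$. The number $d$ of irreducible components of a general fibre is the degree of the algebraic closure of $\CC(G^s)$ in $\CC(Y)$.

We are interested in the dominant $\lambda$ satisfying
\begin{equation}\label{eqn:onface}
\sum_{i=1}^s w_i^{-1}\lambda_i\in\Span_\QQ I .
\end{equation}
For $l\in L^s$ put $x_\lambda(l)=\bigotimes_i l_i\dot w_i^{-1}\xi_{\lambda_i}$. Minimality of $w_i$ gives $\dot w_i(B\cap L)\dot w_i^{-1}\subseteq B$. So the vectors $x_\lambda(l)$ span an irreducible $L^s$-module $\Vb_\lambda\subseteq V_\lambda$ of highest weight $(w_i^{-1}\lambda_i)_i$. Condition \eqref{eqn:onface} says that the diagonal $T_I$ acts trivially on $\Vb_\lambda$, and in that case $\dim(\Vb_\lambda^*)^L=m_{\Gb}(\lb)$.

Choose a cocharacter $\tau$ of $T$ which is zero on $I$ and positive on the other simple roots, and put $\ell_\tau(\lambda)=\langle\sum_iw_i^{-1}\lambda_i,\tau\rangle$. The following is well known (cf.\ \cite{BS,Ro,Re}).

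\begin{lemma}\label{lem:ineq}
Let $f\in\cR(G)$ be nonzero of degree $\lambda$. Then $\ell_\tau(\lambda)\leq0$. If equality holds, then $f(p\dot w^{-1})=f(\bar p\dot w^{-1})$ for every $p\in P_I^s$ with Levi part $\bar p$, the restriction of $f$ to $\Vb_\lambda$ is nonzero, and \eqref{eqn:onface} holds.
\end{lemma}

\begin{proof}
By invariance, $f(p\dot w^{-1})=t^{\ell_\tau(\lambda)}f(\tau(t)p\tau(t)^{-1}\dot w^{-1})$. Since $GZ^\circ$ is dense, the left side is not identically zero. Letting $t\to0$ gives all but the last assertion. That one holds because the restriction is $T_I$-invariant.
\end{proof}

Thus \eqref{eqn:onface} cuts out a face $\cF=\cF(I,w)$ of the Littlewood-Richardson cone. We write $\Lambda$ for its monoid of integral points.

\subsection{The rings $A$ and $A_I$}
Put
$$A=\bigoplus_\lambda(V_\lambda^*)^G\subseteq\CC[G^s],\qquad A_I=\bigoplus_\lambda(\Vb_\lambda^*)^L\subseteq\CC[L^s],$$
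where both sums run over the dominant $\lambda$ satisfying \eqref{eqn:onface}, and the second inclusion is $\phi\mapsto\phi\circ x_\lambda$. Each ring is the part of a finitely generated normal graded domain lying over a rational polyhedral cone, so each is finitely generated and normal. By Lemma \ref{lem:ineq}, restriction embeds $A$ in $A_I$. Let $E\subseteq E_I$ be their fraction fields.

\begin{lemma}\label{lem:rings}\leavevmode
\begin{itemize}
\item[(a)] $A$ is factorial, and $E$ is algebraically closed in $\CC(G^s)$.
\item[(b)] Every nontrivial finite extension of $E$ is ramified over some height one prime of $A$.
\item[(c)] $A_I$ is finite over $A$, and $[E_I:E]$ divides $d$. In particular all degrees of $A_I$ lie in $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The ring $A$ is the degree zero part of $\cR(G)$ for the nonnegative grading $-\ell_\tau$. So it contains every factor in $\CC[G^s]$ of its nonzero elements, and is factorial. A nonzero rational function integral over $A$ is regular. It divides the constant term of its minimal polynomial, and hence lies in $A$.

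(b) Let $E'/E$ be unramified in codimension one. By (a), $E'\otimes_E\CC(G^s)$ is a field. A prime element $p$ of $\CC[G^s]$ either lies in $A$, in which case $(p)\cap A=pA$, or satisfies $(p)\cap A=0$. So this field is unramified along every divisor of $G^s$. Purity of the branch locus and simple connectedness of $G^s$ give $E'=E$.

(c) Let $f\in A_I$ have degree $\lambda$. The $P_I^s$-submodule of $V_\lambda$ generated by $\Vb_\lambda$ has $\Vb_\lambda$ as its lowest $\tau$-weight space, and projects equivariantly onto it. Composing $f$ with this projection gives a regular function on $Z$ whose value at $p\dot w^{-1}b$ is $f(\bar p)\lambda(b)$. This function is $P_I$-invariant, so it defines $\tilde f\in\CC[Y]^G$. The map $f\mapsto\tilde f$ is an injective ring homomorphism, and on $A$ it is pullback from $G^s$ by Lemma \ref{lem:ineq}.

Since $Y\to G^s$ is proper, the minimal polynomial of $\tilde f$ over $\CC(G^s)$ has regular coefficients. By uniqueness they are $G$-invariant and of degrees $\lambda,2\lambda,\ldots$, so they lie in $A$. This proves finiteness. By (a) the compositum $E_I\cdot\CC(G^s)\subseteq\CC(Y)$ has degree $[E_I:E]$ over $\CC(G^s)$, so this degree divides $d$.
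\end{proof}

\subsection{Minimal data and the group $\Gamma$}\label{sec:minimal}
A {\em refinement} of $(I,w)$ is a datum $(J,w')$ with $J\subseteq I$, with $w_i'\in w_iW_I$ for all $i$, and with the same face $\cF$. Restriction then gives a map of $A$-algebras $A_I\to A_J$. It is injective because $A_I$ is a domain integral over $A$. A datum is {\em minimal} if it has no refinement with $J\neq I$. Every datum has a minimal refinement.

Fix $\lambda^\circ$ in the relative interior of $\cF$ with $m_G(\lambda^\circ)\neq0$. For every $\lambda\in\cF$, the support of $\lambda_i$ lies in that of $\lambda_i^\circ$, and likewise for $\lb_i$ and $\lb{}_i^\circ$. Recall that a vector is {\em stable} if its orbit is closed and its stabilizer is finite, or equivalently if its orbit map is proper.

\begin{lemma}\label{lem:stable}
If $(I,w)$ is minimal, then $x_{\lambda^\circ}(l)$ is $\Gb$-stable for general $l\in L^s$.
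\end{lemma}

\begin{proof}
Stability is an open condition, so suppose that no $x_{\lambda^\circ}(l)$ is stable. By the Hilbert-Mumford criterion, for each $l$ there are $h\in L$ and a nonzero dominant cocharacter $\tau'$ of $\Gb$ such that $\tau'(t)h^{-1}x_{\lambda^\circ}(l)$ has a limit as $t\to0$. Let $J\subsetneq I$ be the set of roots in $I$ vanishing on $\tau'$. By the Bruhat decomposition,
$$l\in L\cdot\prod_i (P_J\cap L)\,\dot v_i^{-1}(B\cap L)$$
for some $v_i\in W_I$ minimal in $v_iW_J$. With $w_i'=w_iv_i$, the existence of the limit says that $\langle\sum_iw_i'^{-1}\lambda_i^\circ,\tau'\rangle\geq0$.

Only finitely many pairs $(J,v)$ occur, so for one of them the displayed set is dense in $L^s$. Then $L\cdot\prod_iP_J\dot w_i'^{-1}B$ is dense in $Z^\circ$, and $(J,w')$ is a datum. Lemma \ref{lem:ineq}, applied to this datum and to $n\tau+\tau'$ with $n\gg0$, gives $\lambda^\circ\in\cF(J,w')$. Hence the face $\cF(J,w')$ contains $\cF$. The opposite inclusion holds because $w_i'^{-1}\lambda_i\equiv w_i^{-1}\lambda_i$ modulo $\Span_\QQ I$. This contradicts minimality.
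\end{proof}

Define
$$\Gamma=\{\gamma\in W \mid \gamma I=I,\ \ \gamma w_i^{-1}\lambda_i=w_i^{-1}\lambda_i\ \text{ for all $i$ and all }\lambda\in\cF\}.$$
It is enough to impose the second condition for $\lambda=\lambda^\circ$. A lift $\dot\gamma$ normalizes $L$ and multiplies $x_\lambda(1)$ by a scalar which is multiplicative in $\lambda\in\Lambda$. So it preserves each $\Vb_\lambda$ and acts on $A_I$ by a graded automorphism fixing $A$. Since $T\subseteq L$, this action does not depend on the lift.

\begin{proposition}\label{prop:Gamma}
If $(I,w)$ is minimal, then $A=A_I^\Gamma$.
\end{proposition}

\begin{proof}
Choose a finite generating set of $\Lambda$ containing $\lambda^\circ$, and put $x(l)=(x_\lambda(l))_\lambda\in\bigoplus_\lambda V_\lambda$, where $\lambda$ runs over this set. Consider only those $l$ for which $x_{\lambda^\circ}(l)$ is stable. Then $x(l)$ is $\Gb$-stable and fixed by $T_I$. So its $L$-orbit is closed, and its stabilizer in $L=Z_G(T_I)$ has identity component $T_I$. It follows that $T_I$ is a maximal torus of its stabilizer in $G$. By Luna's criterion \cite{Lu}, a point of an affine $G$-variety fixed by a torus has closed $G$-orbit if its orbit under the centralizer of the torus is closed. So $Gx(l)$ is closed.

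Suppose that all elements of $A$ take the same values at $l$ and $l'$. Invariant polynomials on $\bigoplus V_\lambda$ separate closed orbits and pull back to elements of $A$. So $x(l')=gx(l)$ for some $g\in G$. By conjugacy of maximal tori in the stabilizer, we may assume that $g$ normalizes $T_I$. Then $g\in L\dot\gamma$ for some $\gamma\in W$ with $\gamma I=I$.

The element $g$ normalizes $L$ and takes $l_i\dot w_i^{-1}\xi_{\lambda_i^\circ}$ to a multiple of $l_i'\dot w_i^{-1}\xi_{\lambda_i^\circ}$. So it preserves the irreducible $L$-module generated by either vector. Hence $\dot\gamma$ preserves the highest weight line of that module, and $\gamma\in\Gamma$.

The inclusions $V_{\lambda+\mu}\subseteq V_\lambda\otimes V_\mu$ show that $x_\lambda(l')=gx_\lambda(l)$ for all $\lambda\in\Lambda$. Therefore all elements of $A_I^\Gamma$ agree at $l$ and $l'$. The finite map $\Spec A_I^\Gamma\to\Spec A$ is thus injective on a dense open set, so it is birational. As $A$ is normal, it is an isomorphism.
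\end{proof}

\subsection{Binary forms}
The next result is our source of free modules.

\begin{proposition}\label{prop:forms}
Let $F^{(1)},\ldots,F^{(r)}\in A[x,y]$ be binary forms of degree at least two. Suppose that their discriminants $\Delta_1,\ldots,\Delta_r$ are distinct primes of $A$, none of which divides the first or last coefficient of any $F^{(i)}$. Let $E'$ be a finite extension of $E$ contained in the field generated by radicals of elements of $E$ and by square roots of the roots of the $F^{(i)}(x,1)$. Then the integral closure of $A$ in $E'$ is a projective $A$-module.
\end{proposition}

\begin{proof}
We start with a universal construction for forms of degree $c$. Let $\Sigma$ be the Segre ring of $(\PP^1)^c$, spanned by the monomials in $\alpha_1,\beta_1,\ldots,\alpha_c,\beta_c$ having the same degree in each pair $(\alpha_j,\beta_j)$. It is a normal toric ring, hence Cohen-Macaulay, of dimension $c+1$ and multiplicity $c!$.

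Let $Q\subset\Sigma$ be generated by $\prod\alpha_j$, $\prod\beta_j$, and the $c-1$ middle coefficients of $\prod_j(\beta_j^2x-\alpha_j^2y)$. These $c+1$ elements vanish simultaneously only at the vertex. So $Q$ is a polynomial ring, and $\Sigma$ is free over $Q$ of rank $2^{c-1}c!$. The group $W(\mathrm D_c)$, which has this order, acts faithfully on $\Sigma$ by permuting the indices and changing an even number of signs of the $\alpha_j$. It fixes $Q$, so $Q$ is its ring of invariants.

The discriminant of the universal form is $\Pi^2\in Q$, where $\Pi=\prod_{i<j}(\alpha_i^2\beta_j^2-\alpha_j^2\beta_i^2)$. The group acts freely where $\Pi\neq0$. Indeed, the points $\alpha_j^2/\beta_j^2\in\PP^1$ are distinct there. A nontrivial element of a stabilizer would therefore change just two signs, at indices where these points are $0$ and $\infty$. But such an element multiplies the point of the Segre cone by $-1$.

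Since $\Pi$ generates a radical ideal of $\Sigma$, for every $n\geq1$ the ring $\Sigma'=\Sigma[z]/(z^n-\Pi)$ is normal. It is free over $Q$, and \'etale over $Q$ away from the discriminant.

Now choose an even $n$, and distinct primes $g_1,\ldots,g_m$ of $A$ which differ from the $\Delta_i$ and include all prime factors of the first and last coefficients. Put
$$A'=A[z_1,\ldots,z_m]/(z_k^n-g_k)_k.$$
The first and last coefficients have square roots in $A'$. So for each $i$ there is a map $Q_i\to A'$ taking the universal form to $F^{(i)}$. The ring
$$A''=A'\otimes_{Q_1}\Sigma_1'\otimes_{Q_2}\cdots\otimes_{Q_r}\Sigma_r'$$
is finite and free over $A$.

We claim that $A''$ is normal. By Serre's criterion it suffices to show that it is regular over each prime $\fq\subset A$ of height at most one. If $\fq$ is none of the $(\Delta_i)$, then $A'_\fq$ is regular and $A''_\fq$ is \'etale over it. If $\fq=(\Delta_i)$, the tensor product with the $i$-th factor omitted is \'etale over $A_\fq$. So we need only show that $D\otimes_Q\Sigma'$ is regular whenever $Q\to D$ is a map to a discrete valuation ring taking $\Pi^2$ to a uniformizer. In that situation $\Pi^2$ is a regular parameter of $Q$ at the image of the closed point. By Abhyankar's lemma, over the strict henselization at that point $\Sigma'$ is a product of extensions of the form $z^k=\Pi^2$. Each of these is regular after base change to the strict henselization of $D$. This proves the claim.

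Thus $A''$ is a product of normal domains, each projective over $A$. The fraction field of any one of them contains $n$-th roots of the $g_k$ and of the $\Delta_i$. It also contains the images of the $\alpha_j/\beta_j$, whose squares are the roots of the forms. So it contains a copy of $E'$ for suitable $n$ and $g_k$. The trace then exhibits the integral closure of $A$ in $E'$ as a direct summand of a projective module.
\end{proof}

\subsection{Triality}
Let $N_1,\ldots,N_s$ be sets of nodes of $\mathrm D_4$ stable under the group $\fS_3$ permuting the nodes $1,3,4$. This group acts on $\cR(\operatorname{Spin}_8,N)$ through pinned automorphisms. Let $\sigma$ be the transposition $(3\,4)$. For homogeneous $f$ and $g$ of equal degree, put $[f,g]=f\sigma(g)-g\sigma(f)$.

\begin{lemma}\label{lem:triality}
Suppose that the elements $[f,g]$ are not all zero and have a common prime factor $\delta$. Then there are nonzero homogeneous $a_j,b_j\in\cR(\operatorname{Spin}_8,N)$, for $j\in\{1,3,4\}$, with the following properties.
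\begin{itemize}
\item[(a)] The fractions $a_j/b_j$ have the same degree and are permuted by $\fS_3$.
\item[(b)] The three elements $\delta_{ij}=a_ib_j-a_jb_i$, $i<j$, are prime, and the nine elements $a_j$, $b_j$, $\delta_{ij}$ are pairwise coprime.
\item[(c)] Given finitely many primes, there is an $\fS_3$-invariant homogeneous fraction of the same degree as $a_j/b_j$ which has order zero at each of them.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be the number of $i$ with $N_i=\{2\}$, and $q$ the number with $N_i\supseteq\{1,3,4\}$. The other $N_i$ are empty. We first show that $2p+3q=8$.

The $\sigma$-stable dominant weights are generated by $\pi_1=\omega_1$, $\pi_2=\omega_2$, and $\pi_3=\omega_3+\omega_4$. Here $\pi_k$ is the weight of the highest weight vector $\varepsilon_1\wedge\cdots\wedge\varepsilon_k\in\bigwedge^k\CC^8$, and $\sigma$ is conjugation by a reflection in $\mathrm O_8$ fixing $\varepsilon_1,\varepsilon_2,\varepsilon_3$. An element of $\sigma$-stable degree is thus the restriction of an $\mathrm{SO}_8$-invariant polynomial in $2p+3q$ vectors. If $2p+3q\leq7$, every such polynomial is $\mathrm O_8$-invariant by the first fundamental theorem. Then $\sigma$ fixes each $f\sigma(g)$, and all the $[f,g]$ vanish. So $2p+3q\geq8$.

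Call $f$ even or odd if $\sigma f=f$ or $\sigma f=-f$. If $f$ is odd and $g$ is even of the same degree, then $[f,g]=2fg$. So $\delta'=\operatorname{lcm}(\delta,\sigma\delta)$, whose degree is $\sigma$-stable, divides $f$ or $g$. Both parities occur in each of the following degrees, where zero entries are omitted:
\begin{align*}
&\text{(i) }(\pi_2,\pi_2,\pi_2,\pi_2), &&\text{(ii) }(\pi_2,\pi_3,\pi_3),\\
&\text{(iii) }(\pi_3,\pi_3,\pi_1+\pi_3), &&\text{(iv) }(\pi_2,\pi_2,\pi_2,\pi_1+\pi_3).
\end{align*}
For (i) and (ii), use the wedge product and a complete contraction. For the others, the two $\mathrm O_8$-modules of highest weight $\pi_1+\pi_3$ are $[2,1,1]$ and $[2,1^4]$, and they occur in the Schur modules $S_{(2,2,1,1)}\CC^8$ and $S_{(2,1^4)}\CC^8$ respectively. By Pieri's rule these Schur modules occur once each in $(\bigwedge^3)^{\otimes2}$, and three times and twice in $(\bigwedge^2)^{\otimes 3}$. In degree (iv) each parity therefore has dimension at least two.

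We will use repeatedly that if the degree of a nonconstant invariant has at most two nonzero entries, then it has exactly two and they are equal. If $2p+3q\geq9$, we are in one of four cases.

{\em $q=0$ and $p\geq5$.} By (i), the support of $\deg\delta'$ lies in every set of four of the $p$ positions. So $\delta'$ is constant, which is absurd.

{\em $q=1$ and $p\geq3$.} Consider a factorization of a nonzero element of degree (iv). The entries of the degree of an invariant add up to an element of the root lattice, so one factor has last entry zero. If this factor is nonconstant, it uses at least two of the entries $\pi_2$, and the degree of the other factor is then impossible. So every nonzero element of degree (iv) is prime. Choosing $f$ and $g$ not proportional to $\delta$ gives a contradiction.

{\em $q=2$ and $p\geq2$.} Using (ii) in two ways gives $\deg\delta'=(\pi_3,\pi_3)$. Its cofactor in degree (ii) has only one nonzero entry, which is impossible.

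{\em $q\geq3$.} Using (iii) in three ways gives $\deg\delta'\leq(\pi_3,\pi_3,\pi_3)$. Invariance under $-1\in\mathrm{SO}_8$ forces exactly two nonzero entries. Up to order, the cofactor in degree (iii) has degree $(0,0,\pi_1+\pi_3)$ or $(0,\pi_3,\pi_1)$, which is impossible.

Hence $(p,q)$ is $(4,0)$ or $(1,2)$. We write invariants as functions of translates of highest weight vectors. The highest root vector is fixed by $\fS_3$.

\smallskip
Suppose $(p,q)=(4,0)$, with variables $X_1,\ldots,X_4\in\mathfrak{so}_8$. Take
$$a_j=\tr(X_1X_2X_3X_4\mid V_{\omega_j}),\qquad b_j=1.$$
Then (a) holds. The odd element $\delta_{34}$ is nonzero, since its symmetrization is a nonzero multiple of the Pfaffian. It is prime, since a reducible element of degree (i) is a product of two Killing pairings and so is even. The $\delta_{ij}$ span the two-dimensional irreducible representation of $\fS_3$, so no two are proportional. The even element $a_1$ is not a multiple of $\delta_{34}$. Neither is $a_3$ or $a_4$, for otherwise $a_3+a_4=0$, and by symmetry all the $a_j$ would vanish. This gives (b). For (c), take $\langle X_1,X_2\rangle\langle X_3,X_4\rangle+\zeta\langle X_1,X_3\rangle\langle X_2,X_4\rangle$ with $\zeta\in\CC$ general.

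\smallskip
Suppose $(p,q)=(1,2)$, with variables $X\in\mathfrak{so}_8$ and $\eta_j,\eta_j'\in V_{\omega_j}$. Take
$$a_j=\langle X\eta_j,\eta_j'\rangle,\qquad b_j=\langle\eta_j,\eta_j'\rangle.$$
Again (a) holds. Define $F_k$ by $\prod_j(b_jx+a_jy)=\sum_kF_kx^{3-k}y^k$. A homogeneous invariant of the $\eta_j,\eta_j'$ alone is a scalar times a monomial in the primes $b_j$. So a homogeneous invariant of $X,\eta_j,\eta_j'$ which is linear in $X$ and divisible by no $b_j$ is prime. This applies to the $a_j$, then to the $\delta_{ij}$ and to $F_1$. The nine primes in (b) have distinct degrees, which proves (b).

Modulo $b_1$ we have $F_2\equiv a_1(a_3b_4+a_4b_3)$, and modulo $a_1$ we have $F_2\equiv b_1a_3a_4$. So $F_2$ is nonzero and prime to every $a_j$ and $b_j$. It is also prime to $F_1$, because a quotient would have degree $(\pi_2,0,0)$. Thus $F_0,\ldots,F_3$ are pairwise coprime, and
$$(F_1F_2+\zeta F_0F_3)/(F_1^2+\zeta F_0F_2)$$
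with $\zeta$ general satisfies (c).
\end{proof}

\section{Statement and proof of the reduction theorem}
\setcounter{subsection}{1}
\setcounter{equation}{0}

\begin{redthm}\label{thm:main}
Let $I$ be a set of simple roots, and let $w_1,\ldots,w_s\in W$ be of minimal length in their cosets $w_iW_I$, with $\prod_i[X_{w_i}]\neq0$ in $H^*(G/P_I)$. Let $d$ be the number of irreducible components of an intersection of general translates of the $X_{w_i}$.

Then $A_I$ is a free graded $A$-module whose rank $e$ divides $d$. The degrees of a homogeneous basis are $\theta_1=0$ and nonzero points $\theta_2,\ldots,\theta_e\in\Lambda$. For every dominant $\lambda$ satisfying \eqref{eqn:onface},
\begin{equation}\label{eqn:rule}
m_{\Gb}(\lb)=\sum_{j=1}^e m_G(\lambda-\theta_j)
\end{equation}
and
\begin{equation}\label{eqn:inverse}
m_G(\lambda)=\sum_{r\geq0}(-1)^r\sum_{2\leq j_1,\ldots,j_r\leq e}
m_{\Gb}\bigl(\overline{\lambda-\theta_{j_1}-\cdots-\theta_{j_r}}\bigr).
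\end{equation}
The last sum is restricted to the finitely many terms in which $\lambda-\theta_{j_1}-\cdots-\theta_{j_r}$ is dominant for $G$.
\end{redthm}

\begin{proof}
If $\cF=0$ then $A=A_I=\CC$ by Lemma \ref{lem:rings}(c), so assume $\cF\neq0$. We will show that Proposition \ref{prop:forms} applies to the field $E_I$.

\step{Step 1.} This suffices. Indeed, $A_I$ is the integral closure of $A$ in $E_I$, so it is then projective. A finite graded projective module over the positively graded ring $A$ has a homogeneous basis. Its rank divides $d$ by Lemma \ref{lem:rings}(c), and exactly one basis element has degree zero. Comparing dimensions in degree $\lambda$ gives \eqref{eqn:rule}. Dividing the Hilbert series of $A_I$ by $1+\sum_{j\geq2}t^{\theta_j}$ gives \eqref{eqn:inverse}.

Passing to a refinement preserves $A$ and enlarges $E_I$. We may therefore assume that $(I,w)$ is minimal, so that $A=A_I^\Gamma$ by Proposition \ref{prop:Gamma}.

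\step{Step 2.} We describe $A_I$ and its valuations in terms of a factorial ring. Let $N_i$ be the support of $\lb{}_i^\circ$, and put $R=\cR(\Gb,N)$. Let $C$ be the corresponding product of partial flag varieties of $\Gb$, and put $K=\CC(C)^{\Gb}$. The connected components $j$ of the diagram $I$ give decompositions $R=\bigotimes R_j$ and $C=\prod C_j$, and $K$ is generated by the corresponding fields $K_j$.

Restricting functions from $L^s$ to $\Gb{}^s$ gives
$$A_I=\bigoplus_{\lambda\in\Lambda}R_{\lb}\,t^\lambda\subseteq R[\Lambda].$$
The line bundle of weight $\lb{}^\circ$ is ample on $C$, and it has stable points by Lemma \ref{lem:stable}. So every element of $K$ is a quotient of two elements of some $R_{n\lb{}^\circ}$. Hence $K\subseteq E_I$.

Choose the lifts $\dot\gamma$ to preserve a pinning of $\Gb$. Then $\Gamma$ acts on $R$ by diagram automorphisms, and its action on $A_I$ has the form
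\begin{equation}\label{eqn:action}
ft^\lambda\longmapsto\chi_\gamma(\lambda)\,\gamma(f)\,t^\lambda,
\end{equation}
where $\dot\gamma^{-1}x_\lambda(1)=\chi_\gamma(\lambda)x_\lambda(1)$. The same formula defines an automorphism of $R[\Lambda]$, and the two actions agree on $K$.

The ring $A_I$ is the degree zero part of the normal domain $R[\Lambda]$ for the grading $\deg(ft^\lambda)=\deg f-\lb$. So $A_I=E_I\cap R[\Lambda]$. Consequently each height one prime $\fp$ of $A_I$ is the contraction of a height one prime $\fP$ of $R[\Lambda]$; see \cite[Theorem 12.3]{Ma}. Fix one $\fP$ for each $\fp$. The normalized valuation $v_\fp$ of $E_I$ is then $v_\fP/m$ for an integer $m\geq1$, and we use this formula to extend it to the fraction field of $R[\Lambda]$.

There are two possibilities. Either $v_\fp$ is zero on all nonzero homogeneous elements of $R$, or $\fP$ contains a homogeneous prime $\delta(\fp)$ of $R$. In the second case $\delta(\fp)$ generates $\fP$, and $v_\fp=\frac1m\operatorname{ord}_{\delta(\fp)}$ on $R$. If $\delta(\fp)$ and $\delta(\fp')$ are conjugate under $\Gamma$, then so are $\fp$ and $\fp'$, by \eqref{eqn:action}.

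\step{Step 3.} Call $\gamma\in\Gamma$ a {\em reflection} if it lies in the inertia group of some height one prime $\fp$ of $A_I$. The fixed field of all the reflections is unramified over $A$ in codimension one. So the reflections generate $\Gamma$, by Lemma \ref{lem:rings}(b).

Suppose that a reflection $\gamma$ at $\fp$ acts nontrivially on $K$. Then $v_\fp$ is nontrivial on $K$, since otherwise $K$ would embed in the residue field. So $\delta=\delta(\fp)$ is defined. Moreover
\begin{equation}\label{eqn:divides}
\delta\ \text{ divides }\ f\gamma(g)-g\gamma(f)\quad\text{for all homogeneous $f,g\in R$ of equal degree.}
\end{equation}
To see this, we may assume $v_\fp(f/g)\geq0$, and then $v_\fp(f/g-\gamma(f/g))>0$.

For an orbit $O$ of $\Gamma$ on the components of $I$, let $R_O$ and $K_O$ be generated by the $R_j$ and the $K_j$ with $j\in O$. Let $\Gamma_O$ be the image of $\Gamma$ in $\operatorname{Aut}K_O$. In Steps 4 and 5 we show that if $\Gamma_O$ is nonabelian, then there are $u_1,\ldots,u_c\in E_I$ with the following properties.
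\begin{itemize}
\item[(A)] $\Gamma$ permutes the $u_j$ nontrivially, and $K_O\subseteq E(\sqrt{u_1},\ldots,\sqrt{u_c})$.
\item[(B)] $u_j=\kappa a_j/b_j$, where $a_j,b_j\in R_O$ are nonzero, homogeneous and coprime, and $v_\fp(\kappa)=0$ for every $\fp$.
\item[(C)] $\Pi_O=\prod_{i<j}(a_ib_j-a_jb_i)$ is squarefree and prime to every $a_j$ and $b_j$. Its prime factors are conjugate under $\Gamma$.
\end{itemize}

\step{Step 4.} Suppose that $\Gamma_O$ is nonabelian and that $O=\{1,\ldots,c\}$ with $c\geq2$. In particular $K_1\neq\CC$. Some reflection $\gamma$ moves a component of $O$, say $1$ to $2$. Let $\delta$ be as in \eqref{eqn:divides}.

We first show that $K_1$ has transcendence degree one. For a nonconstant $\phi=a/b\in K_1$ in lowest terms, $\delta$ divides the nonzero element $a\gamma(b)-b\gamma(a)$ of $R_1\otimes R_2$. This element has no nonconstant factor in $R_1$ or in $R_2$. So $\delta$ defines a prime divisor $D\subset C_1\times C_2$ which dominates both factors, and $\phi=\gamma\phi$ on $D$ for all $\phi\in K_1$. If $\phi,\phi'\in K_1$ were algebraically independent, then $\phi-\gamma\phi$ and $\phi'-\gamma\phi'$ would have independent differentials at a general point of $D$. This is impossible, since $D$ has codimension one.

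By L\"uroth's theorem, $K_1=\CC(z_1)$. The components in $O$ are isomorphic and lie in one connected component of the diagram of $G$, so they have type $\mathrm A$. The stabilizer of a component therefore acts on it through a group of order at most two. We may choose $z_1$ so that the stabilizer of $1$ sends it to $\pm z_1$. Choose conjugates $z_j\in K_j$ of $z_1$. Then $\Gamma_O$ is a group of signed permutations of $z_1,\ldots,z_c$. Write $z_j=a_j/b_j$ in lowest terms in $R_j$.

The elements $\delta_{ij}^\pm=a_ib_j\mp a_jb_i$, $i<j$, are prime. Indeed, $K_j$ is the field of invariants of a connected group, so it is algebraically closed in $\CC(C_j)$. By Bertini's theorem a general linear combination of $a_j$ and $b_j$ is prime. Given a factorization of $\delta_{ij}^\pm$, evaluate the elements of $R_i$ at a general point. We see that one of the two factors lies in $R_i$. It then divides both $a_i$ and $b_i$, and so is constant. The primes $\delta_{ij}^\pm$ are distinct and divide no $a_kb_k$.

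If a reflection sends $z_i$ to $\pm z_j$ with $j\neq i$, then its prime $\delta$ is $\delta_{ij}^\pm$, by \eqref{eqn:divides}. If it sends $z_i$ to $-z_i$, then $\delta$ divides $a_ib_i$. These possibilities exclude one another for different signs or sets of indices. So every reflection maps to the identity or to an ordinary reflection of $W(\mathrm B_c)$.

Thus $\Gamma_O$ is a nonabelian reflection subgroup of $W(\mathrm B_c)$ which is transitive on the indices. After changing the signs of some $z_j$, it is $\fS_c$, or $W(\mathrm B_c)$, or $W(\mathrm D_c)$ with $c\geq3$. In the first case take $u_j=z_j$, so that $\Pi_O=\prod\delta_{ij}^+$. In the other cases take $u_j=z_j^2$ and replace $a_j,b_j$ by their squares, so that $\Pi_O=\prod\delta_{ij}^+\delta_{ij}^-$. In each case $\Gamma_O$ is transitive on these primes, and (A)--(C) hold with $\kappa=1$.

\step{Step 5.} Suppose that $\Gamma_O$ is nonabelian and that $O$ is a single component. This component has type $\mathrm D_4$, and $\Gamma_O=\fS_3$. Some reflection maps to a transposition, which after conjugation we may take to be $(3\,4)$. By \eqref{eqn:divides}, Lemma \ref{lem:triality} applies to $R_O$ and provides three pairs $a_j,b_j$ satisfying (C).

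Only finitely many $\fp$ are ramified over $A$. By Lemma \ref{lem:triality}(c) there is an invariant homogeneous fraction $g$, of the same degree as the $a_j/b_j$, with $v_\fp(g)=0$ at all of them. The three elements $y_j=a_j/(b_jg)$ of $K_O$ are permuted by $\Gamma$.

Let $n_\fp$ be the median of the three integers $v_\fp(y_j)$. Then $\sum n_\fp\,\fp$ is a $\Gamma$-invariant divisor on $\Spec A_I$. By coprimality, at least two of the numbers $v_\fp(a_j/b_j)$ are zero, so $n_\fp=-v_\fp(g)$. The divisor therefore avoids the ramified primes, and is pulled back from $\Spec A$. Since $A$ is factorial, it is the divisor of some $h\in E$.

Put $\kappa=1/(gh)$ and $u_j=y_j/h$. Then (B) holds. The $u_j$ are distinct, so $E(u_1,u_3,u_4)$ is the fixed field of the kernel of $\Gamma\to\fS_3$. This field contains $K_O$, so (A) holds.

\step{Step 6.} For each $O$ with $\Gamma_O$ nonabelian, the form $\prod_j(x-u_jy)$ has coefficients in $E$. Scale it to a primitive form $F^O\in A[x,y]$, and let $\Delta_O$ be its discriminant. We check the hypotheses of Proposition \ref{prop:forms} for these forms.

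Write $F^O=\rho\prod_j(b_jx-\kappa a_jy)$. By (B) and Gauss's lemma, $v_\fp(\rho)=0$ for every $\fp$. So the first and last coefficients have valuations $v_\fp(\prod b_j)$ and $v_\fp(\prod a_j)$, and by (C)
$$v_\fp(\Delta_O)=2v_\fp(\Pi_O)\leq2.$$
This number is positive only if $\delta(\fp)$ divides $\Pi_O$. All such $\fp$ are conjugate, by (C) and Step 2. Hence at most one prime of $A$ divides $\Delta_O$.

On the other hand, the splitting field of $F^O$ is a nontrivial extension of $E$ inside $E_I$. By Lemma \ref{lem:rings}(b) it is ramified over some prime $q$ of $A$, and $q$ must divide $\Delta_O$. For $\fp$ above $q$ we have $v_\fp(q)\geq2\geq v_\fp(\Delta_O)$. So $\Delta_O=q$ up to a scalar.

For this $\fp$, the prime $\delta(\fp)\in R_O$ divides no $a_j$ or $b_j$, and no nonzero element of $R_{O'}$ with $O'\neq O$. So $q$ divides none of the other discriminants, and none of the first or last coefficients.

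\step{Step 7.} It remains to see that $E_I$ lies in the field described in Proposition \ref{prop:forms}. If $\Gamma_O$ is nonabelian, then $K_O$ lies in it by (A). If $\Gamma_O$ is abelian, then $EK_O$ is an abelian extension of $E$, and so is generated by radicals. Hence $K$ lies in this field.

Let $\lambda\in\Lambda$ with $R_{\lb}\neq0$. We claim that some nonzero homogeneous fraction $f$ of $R$ of degree $\lb$ is a $\Gamma$-eigenvector. Choose a component $j$ in each orbit. Its stabilizer acts on the corresponding tensor factor of $R_{\lb}$ through a cyclic group or through $\fS_3$. If this space has no eigenvector, it contains the two-dimensional irreducible representation of $\fS_3$, spanned by three permuted elements $f_1,f_2,f_3$ with sum zero. In that case $f_1f_2f_3/(f_1^2+f_2^2+f_3^2)$ is a nonzero invariant fraction of the same degree. In either case we have an eigenvector of the stabilizer. The product of translates of these eigenvectors, one for each component, is the required $f$.

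By \eqref{eqn:action}, the element $ft^\lambda\in E_I$ is a $\Gamma$-eigenvector, so a power of it lies in $E$. The degree $\lambda$ part of $A_I$ is contained in $K\cdot ft^\lambda$. Thus $E_I$ is generated by $K$ and by radicals of elements of $E$, and the proof is complete.
\end{proof}

\noindent{\bf Remark.} The multiplicity of $V_\mu$ in $V_{\mu_1}\otimes\cdots\otimes V_{\mu_k}$ is $m_G(-w_0\mu_1,\ldots,-w_0\mu_k,\mu)$. The elements $w_1,\ldots,w_k,w$ of \cite{Ro} correspond to the datum formed by the minimal representatives of $w_0w_1W_I,\ldots,w_0w_kW_I,wW_I$. For intersection number one, the theorem says that restriction is an isomorphism, which is Roth's theorem.

\begin{corollary}\label{cor:regular}
Suppose that for some $\lambda\in\cF$ and some $i$, every root orthogonal to $w_i^{-1}\lambda_i$ is a root of $L$. Then $e=1$. In particular, for any datum, $m_G(\lambda)=m_{\Gb}(\lb)$ whenever $\lambda$ is dominant, satisfies \eqref{eqn:onface}, and has a strictly dominant entry.
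\end{corollary}

\begin{proof}
Let $(J,w')$ be a minimal refinement. The stabilizer of $w_i'^{-1}\lambda_i$ in $W$ is generated by reflections, and so lies in $W_I$. The group $\Gamma$ of $(J,w')$ thus lifts to $L$, and it fixes the image of $A_I$. Hence $A_I\subseteq A_J^\Gamma=A$. For the last statement, note that both sides vanish if $\lambda\notin\cF$.
\end{proof}

\section{Examples}\label{sec:examples}

In practice one finds the $\theta_j$ by comparing the two sides of \eqref{eqn:rule} for small $\lambda$, in increasing order. Once $d$ of them have been found, the rule is proved for all $\lambda$.

\subsection{An $\mathrm A_{3c-1}$ to $\mathrm A_2\times\mathrm A_{3c-4}$ reduction rule}
Let $G=\SL_{3c}$ with $c\geq2$, let $G/P_I$ be the Grassmannian of $3$-planes, and let $s=3$. Let each $w_i$ send $\{1,2,3\}$ to $\{c,2c,3c\}$. The corresponding partition is $(2c-2,c-1,0)$, so the intersection number is the dimension of the $\SL_3$-invariants in $V_{(c-1)(\omega_1+\omega_2)}^{\otimes3}$. Thus $d=c$.

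Write a dominant weight as a weakly decreasing sequence with sum zero. Its entries in positions $c,2c,3c$ have nonpositive sum, and the sum is zero only when the sequence is constant on each of the three blocks of length $c$. So \eqref{eqn:onface} says that $\lambda_i=a_i\omega_c+b_i\omega_{2c}$ for each $i$. Write $M_c(\mathbf n)$ for $m_G(\lambda)$, where $\mathbf n=(a_1,b_1,a_2,b_2,a_3,b_3)$. Then $m_{\Gb}(\lb)=M_1(\mathbf n)M_{c-1}(\mathbf n)$.

Let $\mathbf 1=(1,\ldots,1)$. For $\mathbf n<\mathbf 1$, Pieri's rule gives $M_c(\mathbf n)=M_1(\mathbf n)\in\{0,1\}$, so the two multiplicities agree. Conjugating partitions shows that $M_c(\mathbf 1)$ is the Littlewood-Richardson coefficient of $(3c,2c,c)$ in $(2c,c)\cdot(2c,c)$, which is $c+1$. So $\mathbf 1$ occurs $2c-(c+1)=c-1$ times among the $\theta_j$, and $e=d=c$.

\medskip\noindent{\bf Reduction rule:}
$$M_1(\mathbf n)\,M_{c-1}(\mathbf n)=M_c(\mathbf n)+(c-1)\,M_c(\mathbf n-\mathbf 1).$$
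For $c=2$ and $\mathbf n=\mathbf 1$ this reads $4=3+1$, which is the example of strict inequality in \cite{Re}.

\subsection{An $\mathrm E_6$ to $\mathrm D_5$ reduction rule}
Let $I=\{\alpha_1,\ldots,\alpha_5\}$, so that $G/P_I$ is the Cayley plane, and let $s=4$. Take each $w_i$ to be the minimal representative $w$ with
$$w\omega_6^\vee=-s_2s_4s_3s_1\omega_1^\vee=-\tfrac13(\alpha_1^\vee+2\alpha_3^\vee+3\alpha_4^\vee+4\alpha_5^\vee+2\alpha_6^\vee).$$
Then $X_w$ has codimension four and contains a single Schubert divisor. Its class is the one called $\sigma_4'$ by Iliev and Manivel. They show \cite[\S5]{IM} that $(\sigma_4')^2$ is the sum of the three Schubert classes of middle degree, each of which is self-dual. Hence $d=3$.

The displayed formula shows that \eqref{eqn:onface} holds exactly when $\lambda_i=n_i\omega_2$ for all $i$. In that case $\lb_i$ is $n_i$ times the highest root of $\mathrm D_5$. The two multiplicities agree for $\mathbf n<\mathbf 1=(1,1,1,1)$. The tensor squares of $\mathfrak e_6$ and $\mathfrak{so}_{10}$ are multiplicity free, with five and six self-dual summands respectively. So $\mathbf 1$ occurs exactly once among the $\theta_j$, and therefore $e=3$.

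Let $f$ be the basis element of degree $\theta_2=\mathbf 1$. It has degree three over $E$, so $f^2\notin A+Af$. Hence $\theta_3\leq2\cdot\mathbf 1$. By uniqueness, $\theta_3$ is symmetric in the four factors, so $\theta_3=2\cdot\mathbf 1$.

\medskip\noindent{\bf Reduction rule:}
$$m_{\mathrm D_5}(\mathbf n)=m_{\mathrm E_6}(\mathbf n)+m_{\mathrm E_6}(\mathbf n-\mathbf 1)+m_{\mathrm E_6}(\mathbf n-2\cdot\mathbf 1).$$
Equivalently, omitting terms with a negative entry,
$$m_{\mathrm E_6}(\mathbf n)=\sum_{r\geq0}\bigl(m_{\mathrm D_5}(\mathbf n-3r\mathbf 1)-m_{\mathrm D_5}(\mathbf n-(3r+1)\mathbf 1)\bigr).$$

\section{Further remarks}

\subsection{The branch divisor}\label{sec:branch}
The polynomial $\sum_jt^{\theta_j}$ is the quotient of the Hilbert series of $A_I$ and $A$, so the $\theta_j$ are unique. They can be bounded as follows. The algebraic closure of $\CC(G^s)$ in $\CC(Y)$ defines a normal cover of $G^s$ of degree $d$. Its discriminant divisor is stable under $G\times B^s$, so it has an equation in $\cR(G)$, say of degree $\beta$.

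\begin{proposition}
We have $\frac{2d}{e}\sum_j\theta_j\leq\beta$, with equality if $e=d$.
\end{proposition}

\begin{proof}
For a homogeneous basis $f_j$ of $A_I$, the discriminant $\det(\tr f_if_j)\in A$ has degree $2\sum\theta_j$. Primes of $A$ remain prime in $\CC[G^s]$, so this is also the discriminant of the intermediate cover with function field $E_I\cdot\CC(G^s)$. By the tower formula, its $(d/e)$-th power divides the discriminant of the cover of degree $d$. The two covers coincide if $e=d$.
\end{proof}

For $e=d=2$ this gives $\theta_2=\beta/2$, as in \cite{CR}.

\subsection{A rule in terms of folded groups}
For a minimal datum, Proposition \ref{prop:Gamma} and \eqref{eqn:action} give a second formula, which involves no shifts:
$$m_G(\lambda)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\chi_\gamma(\lambda)\,\tr(\gamma\mid R_{\lb})\qquad\text{for all }\lambda\in\Lambda.$$
Each trace is a product, over the cycles of $\gamma$ on the components of $I$, of traces of diagram automorphisms of simple groups. By Hong and Shen \cite[Theorem 1.1]{HS}, the trace of such an automorphism on a space of tensor invariants is the dimension of the corresponding space for the folded group. So each trace on the right is a tensor product multiplicity for a group of rank at most $|I|$.

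\subsection{General branching problems}\label{sec:fail}
The results of \cite{Re} and \cite{CR} hold for embeddings $G\subset\widehat G$, tensor products being the diagonal case. Formula \eqref{eqn:rule}, with at most $d$ dominant shifts, does not extend to that setting.

Take $\SL_3\times\SL_2\subset\SL_6$, the parabolic subgroup stabilizing a line $\ell\subset\CC^3$, and the Schubert condition that a $3$-plane in $\CC^3\otimes\CC^2$ meet $\ell\otimes\CC^2$. The Segre threefold has degree three, so $d=3$. Write $S^k=S^k\CC^2$. The multiplicity of $\CC\boxtimes S^k$ in $V_{n\omega_3}$ is that of $S^k$ in $S^n(S^3)$. The corresponding multiplicity for the Levi subgroups is that of $S^k$ in $S^n\otimes S^n(S^2)$. The values of $k$ which occur are as follows.
$$\begin{array}{c|c|c}
n & S^n(S^3) & S^n\otimes S^n(S^2)\\ \hline
0 & 0 & 0\\
1 & 3 & 3,1\\
2 & 6,2 & 6,4,2,2\\
3 & 9,5,3 & 9,7,5,5,3,3,1
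\end{array}$$
Reading the rows in order forces the four shifts $(n,k)=(0,0),(1,1),(2,2),(3,1)$, which is more than $d$.

\end{document}
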